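# A short proof of the Morse index formula for the Hartree-type Brézis–Nirenberg problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan, Wen and Yang computed the Morse index and the first $N+2$ eigenpairs of one-bubble solutions of the Hartree-type Brézis–Nirenberg problem for $N\ge6$ and $0<\mu<4$. We give a short, self-contained proof of their results, which also covers $N=5$ and $\mu=4$. We correct the exact translation and dilation fields of the solution by harmonic functions instead of cutting them off. One integration by parts then removes the nonlocal term and produces the Hessian of the Robin function.

## 1. Results

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain, and let
$$N\ge5,\qquad 0<\mu\le4,\qquad p=\frac{2N-\mu}{N-2}\ge2 .$$
Write $I_sg=|\cdot|^{-s}*g$. Functions on $\Omega$ are extended by zero. Along a sequence $\varepsilon\to0^+$, let $u_\varepsilon\in H^1_0(\Omega)$ solve
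$$-\Delta u_\varepsilon=u_\varepsilon^{p-1}I_\mu u_\varepsilon^p+\varepsilon u_\varepsilon,\qquad u_\varepsilon>0\quad\text{in }\Omega, \tag{1}$$
and suppose that
$$\frac{\int|\nabla u_\varepsilon|^2}{\big(\int u_\varepsilon^p\,I_\mu u_\varepsilon^p\big)^{1/p}}\longrightarrow S_{HL}. \tag{2}$$
Here $S_{HL}$ is the infimum of this quotient over the nonzero nonnegative functions in $\dot H^1=\mathcal D^{1,2}(\mathbb R^N)$.

Let $\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of
$$-\Delta v=\lambda\big[(p-1)u_\varepsilon^{p-2}(I_\mu u_\varepsilon^p)v+p\,u_\varepsilon^{p-1}I_\mu(u_\varepsilon^{p-1}v)+\varepsilon v\big]. \tag{3}$$
Choose eigenfunctions $v_i$ that are orthogonal in $H^1_0(\Omega)$ and satisfy $\|v_i\|_\infty=1$. The *Morse index* of $u_\varepsilon$ is $\#\{i:\lambda_i<1\}$, and $u_\varepsilon$ is *nondegenerate* if no $\lambda_i$ equals $1$.

Put $\sigma_N=|\mathbb S^{N-1}|$ and $\Phi(x)=|x|^{2-N}/((N-2)\sigma_N)$. Let $G(x,z)=\Phi(x-z)-H(x,z)$ be the Dirichlet Green function, and let $R(x)=H(x,x)>0$ be the Robin function. Set
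$$\langle y\rangle=(1+|y|^2)^{1/2},\qquad U(y)=\langle y\rangle^{2-N},\qquad \beta_s=\frac{\pi^{N/2}\,\Gamma(\frac{N-s}2)}{\Gamma(N-\frac s2)} .$$
Define $\alpha>0$ and the concentration scale $\delta=\delta_\varepsilon$ by
$$\alpha^{2p-2}\beta_\mu=N(N-2),\qquad \|u_\varepsilon\|_\infty=\alpha\,\delta^{-(N-2)/2}.$$
Let $x_\varepsilon$ be a maximum point of $u_\varepsilon$. Passing to a subsequence, assume $x_\varepsilon\to x_0\in\overline\Omega$, and put $\Omega'=\overline\Omega\setminus\{x_0\}$.

**Theorem 1.** *The point $x_0$ lies in $\Omega$, and $\nabla R(x_0)=0$. If $\nabla^2R(x_0)$ is invertible and has $k$ negative eigenvalues, then for small $\varepsilon$ the solution $u_\varepsilon$ is nondegenerate and has Morse index $k+1$.*

The next theorem does not assume invertibility. Let $\gamma_1\le\dots\le\gamma_N$ be the eigenvalues of $\nabla^2R(x_0)$, and put
$$\gamma_*=(N-2)(N-4)R(x_0)>0,\qquad k_N=(N+2)\int_{\mathbb R^N}\langle y\rangle^{-4}|\nabla U|^2,\qquad \Lambda=\frac{(N-2)^2\sigma_N^2}{2k_N}.$$

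**Theorem 2.** *The following limits hold. Limits in $y$ are in $C^1_{\rm loc}(\mathbb R^N)$, and limits involving $G$ are in $C^1_{\rm loc}(\Omega')$.*

*(a) For small $\varepsilon$ the eigenvalue $\lambda_1$ is simple, and with a suitable sign of $v_1$,*
$$\lambda_1\to\frac1{2p-1},\qquad v_1(x_\varepsilon+\delta y)\to U(y),\qquad \frac{v_1}{\delta^{N-2}}\to(N-2)\sigma_NG(\cdot,x_0).$$

*(b) For $2\le i\le N+1$ we have $(\lambda_i-1)/\delta^{N}\to\Lambda\gamma_{i-1}$. Along a subsequence,*
$$v_i(x_\varepsilon+\delta y)\to\frac{a_i\cdot y}{\langle y\rangle^{N}},\qquad \frac{v_i}{\delta^{N-1}}\to\sigma_N\,a_i\cdot\nabla_zG(\cdot,x_0),$$
*where the vectors $a_i\in\mathbb R^N$ are nonzero and mutually orthogonal, and $\nabla^2R(x_0)a_i=\gamma_{i-1}a_i$.*

*(c) For small $\varepsilon$ the eigenvalue $\lambda_{N+2}$ is simple, and with a suitable sign of $v_{N+2}$,*
$$\frac{\lambda_{N+2}-1}{\delta^{N-2}}\to\Lambda\gamma_*,\qquad v_{N+2}(x_\varepsilon+\delta y)\to\frac{1-|y|^2}{\langle y\rangle^{N}},\qquad \frac{v_{N+2}}{\delta^{N-2}}\to-(N-2)\sigma_NG(\cdot,x_0).$$

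### Previous work

Yang and Zhao [18] proved that $x_0$ is an interior critical point of $R$. Building on this, Pan, Wen and Yang [14, Theorems 1.1–1.4] obtained the index formula and the eigenpair asymptotics for $N\ge6$ and $0<\mu<4$, and part (a) for $N\ge5$. They explicitly suppress normalizing constants, which we keep. Their formulas result from ours on setting $\alpha=1$ and dividing $\Lambda$ and the coefficients of $G$ and $\nabla_zG$ by $N(N-2)$.

Theirs is the only proof I know for (1). It follows the scheme developed for local equations by Grossi and Pacella [8] and Takahashi [16]:

1. Bound the eigenvalues by min–max with cut-off test functions.
2. Expand the eigenfunctions away from $x_0$.
3. Insert these expansions into bilinear Pohozaev identities.

Versions of this scheme treat the slightly subcritical Hartree equation [3] and local multi-bubble problems [4, 5, 19], the last two papers including low dimensions. For the local subcritical problem, Bahri, Li and Rey [1] computed the index through a nonlinear finite-dimensional reduction.

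### What is new

The main contribution is the proof, which replaces these three steps by one computation, Proposition 7. There is no cut-off, so the double integrals that occupy most of Sections 4 and 5 of [14] never arise. The index follows from Sylvester's law of inertia, without any expansion of the eigenfunctions. The exterior expansion in (b), which is the reason for the restriction $N\ge6$ in [14], becomes a by-product. The cases $N=5$ and $\mu=4$ need no extra work. No result of [14] or [18] is used.

Several ingredients are borrowed.

- Derivatives of the solution serve as test functions in [8].
- Harmonic correction is the usual projection of bubbles, as in Rey [15]. We apply it to derivatives of the exact solution.
- That the eigenvalue error is quadratic in the residual is a classical principle; see Kato [10].
- The use of the Kelvin transform for the bound by a bubble goes back to Han [9].
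- The limit operator is diagonalized on the sphere as in [6, 11].

## 2. Notation and standard facts

Put $2^*=\frac{2N}{N-2}$ and $r=\frac{2N}{N+2}$. Write $(\varphi,\chi)=\int\nabla\varphi\cdot\nabla\chi$ and $\|\varphi\|^2=(\varphi,\varphi)$. Besides textbook linear elliptic and spectral theory, we use three classical facts.

**(F1) Sharp inequalities [12, 17].** The operator $I_\mu:L^{2^*/p}\to L^{2N/\mu}$ is bounded (HLS). The sharp inequalities $S\|w\|_{2^*}^2\le\|w\|^2$ and $\int w^pI_\mu w^p\le C_{N,\mu}\|w\|_{2^*}^{2p}$, for $w\ge0$, are both equalities at $w=U$.

**(F2) Compactness [13].** If $w_n\ge0$ and $\|w_n\|^2/\|w_n\|_{2^*}^2\to S$, then, after translations, dilations and multiplication by positive constants, $w_n\to U$ in $\dot H^1$.

**(F3) Funk–Hecke formula (see [7]).** Let $\omega(y)=\langle y\rangle^{-2}(1-|y|^2,-2y)\in\mathbb S^N$. The map $Y\mapsto U\,Y(\omega)$ is an isomorphism from $H^1(\mathbb S^N)$ onto $\dot H^1$. If $Y$ is a spherical harmonic of degree $\ell$ and $0<s<N$, then
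$$I_s\big[\langle y\rangle^{s-2N}Y(\omega)\big]=\beta_s\,e_\ell(s)\,\langle y\rangle^{-s}Y(\omega),\qquad e_\ell(s)=\prod_{j=0}^{\ell-1}\frac{2j+s}{2j+2N-s}. \tag{4}$$

Put $u=u_\varepsilon/\alpha$ and $J=\alpha^{2p-2}I_\mu$. For $w\ge0$ define, with $w^0=1$,
$$F(w)=w^{p-1}Jw^p,\qquad F'(w)\varphi=(p-1)w^{p-2}(Jw^p)\varphi+p\,w^{p-1}J(w^{p-1}\varphi).$$
Equations (1) and (3) become
$$-\Delta u=f:=F(u)+\varepsilon u,\qquad -\Delta v=\lambda Kv,\qquad K:=F'(u)+\varepsilon. \tag{5}$$
The operator $F'(w)$ is symmetric, preserves positivity, and satisfies $F'(w)w=(2p-1)F(w)$. By HLS and Hölder's inequality, $F(w)\in L^r$ and $F'(w)\in\mathcal L(L^{2^*},L^r)$ depend continuously on $w\in L^{2^*}$. By (4),
$$JU^p=N(N-2)\langle y\rangle^{-\mu},\qquad F(U)=N(N-2)\langle y\rangle^{-N-2}=-\Delta U.$$

For fixed $\varepsilon$ we have $f=(V+\varepsilon)u$, where $V=u^{p-2}Ju^p\in L^{N/2}$. The Brezis–Kato lemma [2] therefore gives $u\in L^q$ for all $q<\infty$, and so $u\in C^1(\overline\Omega)$. Since $p\ge2$, we get $u^p\in C^1_c(\mathbb R^N)$, $f\in C^1(\overline\Omega)$ and $u\in C^2(\overline\Omega)$. Note that $f=0$ on $\partial\Omega$. The operator $K$ is bounded on every $L^q(\Omega)$, so each eigenfunction is bounded.

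Finally, set
$$\tilde w(y)=\delta^{(N-2)/2}w(x_\varepsilon+\delta y),\qquad\tilde\Omega=(\Omega-x_\varepsilon)/\delta .$$
This rescaling is an isometry of $\dot H^1$. It preserves (5), with $\varepsilon$ replaced by $\varepsilon\delta^2$.

## 3. The bubble and the spectral gap

Write $[g]_t=\|\langle y\rangle^tg\|_\infty$.

**Lemma 3.** *(i) For $0<s<N$ and $\theta=s/(2N-s)$,*
$$[I_sg]_s\le C\,[g]_{2N-s}^{\theta}\,\|g\|_{2N/(2N-s)}^{1-\theta}. \tag{6}$$

*(ii) Let $w\in H_0^1(\Omega)$ solve $-\Delta w=g+\eta w$, with $g$ bounded and $\eta\ge0$ small depending only on $\Omega$. Then $|w|\le2\,\Phi*|g|$.*

*Proof.* (i) Let $q=2N/(2N-s)$. Splitting the kernel at radius $\tau$ gives
$$|I_sg|\le C\tau^{N-s}\|g\|_\infty+C\tau^{-s/2}\|g\|_q .$$
Optimizing in $\tau$ yields $\|I_sg\|_\infty\le C\|g\|_\infty^\theta\|g\|_q^{1-\theta}$. Apply this to $g$ and to its Kelvin transform $g^*(y)=|y|^{s-2N}g(y/|y|^2)$, which satisfies
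$$\|g^*\|_q=\|g\|_q,\qquad \|g^*\|_\infty\le[g]_{2N-s},\qquad (I_sg^*)(y/|y|^2)=|y|^sI_sg(y).$$

(ii) One of $|x-\zeta|$ and $|\zeta-z|$ is at least $|x-z|/2$. Hence $\int_\Omega\Phi(x-\zeta)\Phi(\zeta-z)\,d\zeta\le C\Phi(x-z)$. Since $0\le G\le\Phi$, the Neumann series $w=\sum_{j\ge0}\eta^j(-\Delta)^{-j-1}g$ is dominated by $\sum_j(C\eta)^j\,\Phi*|g|$. ∎

**Lemma 4.** *We have $\delta\to0$, every ball is eventually contained in $\tilde\Omega$, and $\tilde u\to U$ in $\dot H^1$. Moreover,*
$$\tilde u\le CU,\qquad F(\tilde u)\le C\langle y\rangle^{-N-2}. \tag{7}$$
*Eigenfunctions $v$ whose eigenvalues stay bounded satisfy*
$$|\tilde v|\le C\|v\|\,U,\qquad |F'(\tilde u)\tilde v|\le C\|v\|\langle y\rangle^{-N-2}. \tag{8}$$

*Proof.* By (2) and (F1), the sequence $u$ satisfies the hypothesis of (F2). For the moment, rescale with the centres and scales given by (F2), so that $\tilde u/t_\varepsilon\to U$ for some $t_\varepsilon>0$. Testing (5) with $u$ gives $(1+O(\varepsilon))\|u\|^2=\int F(u)u$. Thus $t_\varepsilon^{2p-2}\to1$, and $\tilde u\to U$.

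Since $\tilde u$ vanishes outside $\tilde\Omega$, we have $|B\setminus\tilde\Omega|\to0$ for every ball $B$. This forces $\delta\to0$. By the uniform exterior ball condition for $\Omega$, it also forces every ball to lie in $\tilde\Omega$ eventually.

Let $M=1+[\tilde u]_{N-2}$, which is finite for each $\varepsilon$. Inequality (6) with $s=\mu$ gives $[J\tilde u^p]_\mu\le CM^{\mu/(N-2)}$. Hence $[F(\tilde u)]_{N+2}\le CM^{(N+2)/(N-2)}$. Lemma 3(ii), after rescaling, gives
$$\tilde u\le2\,\Phi*F(\tilde u)=2U+2\,\Phi*\big(F(\tilde u)-F(U)\big).$$
Now (6) with $s=N-2$, for which $\theta=\frac{N-2}{N+2}$, yields
$$M\le3+CM\,\|F(\tilde u)-F(U)\|_r^{4/(N+2)}=3+o(1)M .$$
This proves (7).

By (7), $\Delta\tilde u$ is bounded in $\tilde\Omega$. Interior estimates give $\tilde u\to U$ in $C^1_{\rm loc}$, and the decay in (7) makes the convergence uniform on $\mathbb R^N$. So $\max\tilde u\to1$, and the maximum points of $\tilde u$ tend to $0$. The centres and scales of Section 1 therefore change the variable $y$ only by a translation $o(1)$ and a dilation $1+o(1)$. All the conclusions so far remain valid for them.

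Finally, let $M'=[\tilde v]_{N-2}<\infty$. By (7) and $p\ge2$,
$$|F'(\tilde u)\tilde v|\le CM'F'(U)U\le CM'\langle y\rangle^{-N-2}.$$
Also $\|F'(\tilde u)\tilde v\|_r\le C\|v\|$. Lemma 3 gives $M'\le C(M')^{\theta}\|v\|^{1-\theta}$, which proves (8). ∎

Put
$$m=(N-2)\sigma_N\,\delta^{(N-2)/2}.$$
Until we have excluded $x_0\in\partial\Omega$, we interpret $G(\cdot,x_0)$ as $0$ in that case.

**Lemma 5.** *The measures $m^{-1}f\,dx$ on $\overline\Omega$ converge weakly to the unit mass at $x_0$, and $u/m\to G(\cdot,x_0)$ in $C^1_{\rm loc}(\Omega')$. Moreover,*
$$V\le C\delta|x-x_\varepsilon|^{-3},\qquad \|K1\|_{L^r(\Omega)}\to0. \tag{9}$$

*Proof.* With $x=x_\varepsilon+\delta y$, we have
$$\frac{f(x)}m=\frac{\delta^{-N}F(\tilde u)(y)}{(N-2)\sigma_N}+O\big(\varepsilon|x-x_\varepsilon|^{2-N}\big).$$
By (7) and convergence in $L^r$, $F(\tilde u)\to F(U)$ in $L^1$. Since $\int F(U)=(N-2)\sigma_N$, the first claim follows.

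By (7), $f/m\to0$ locally uniformly in $\Omega'$. The second claim now follows from $u(x)=\int G(x,z)f(z)\,dz$. Indeed, $G$ and $\nabla_xG$ are continuous on $\overline\Omega\times\overline\Omega$ off the diagonal, and both are $O(|x-z|^{1-N})$.

Next, (7) gives $V\le C\delta^{-2}\langle y\rangle^{-4}\le C\delta|x-x_\varepsilon|^{-3}$. As $3r<N$, HLS and Hölder's inequality yield
$$\|K1\|_r\le C\big(\delta+\|u\|_{2^*}^{p-1}\|u\|_q^{p-1}+\varepsilon\big),\qquad q=\frac{p-1}{p}\,2^*\in(1,2^*).$$
Here $\|u\|_q\to0$, because $u$ is bounded in $L^{2^*}$ and $\|u\|_1=O(m)$ by (7). ∎

Define $T$ on $H^1_0(\Omega)$ by $(T\varphi,\chi)=\int\chi K\varphi$. This operator is compact and self-adjoint, and it is positive because the Riesz kernel is positive definite. Its eigenvalues are $1/\lambda_i$. Let $\Pi$ be the orthogonal projection of $\dot H^1$ onto $H^1_0(\tilde\Omega)$. By Lemma 4, $\Pi\to\mathrm{Id}$ strongly.

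**Lemma 6.** *We have*
$$\lambda_1\to\frac1{2p-1},\qquad\lambda_2,\dots,\lambda_{N+2}\to1,\qquad\lim\lambda_{N+3}>1.$$
*With a suitable sign, $\tilde v_1/\|v_1\|\to U/\|U\|$ in $\dot H^1$.*

*Proof.* Let $T_0\varphi=\Phi*(F'(U)\varphi)$, a self-adjoint operator on $\dot H^1$. Apply (4) with $s=\mu$ and then with $s=N-2$. For $Y$ of degree $\ell$ this gives
$$T_0\big(UY(\omega)\big)=t_\ell\,UY(\omega),\qquad t_\ell=e_\ell(N-2)\,\big(p-1+p\,e_\ell(\mu)\big).$$
The numbers $t_\ell$ decrease strictly to $0$, so $T_0$ is compact. The eigenvalue $t_0=2p-1$ is simple, and $t_1=1$ has multiplicity $N+1$.

Rescale $T$ and extend it by zero on the orthogonal complement of $H^1_0(\tilde\Omega)$. By the continuity of $F'$ and Poincaré's inequality in $\Omega$, the resulting operator is $\Pi T_0\Pi+o(1)$ in norm. Since $T_0$ is compact, it converges to $T_0$ in norm. The ordered eigenvalues therefore converge, and so does the eigenvector of the simple top eigenvalue. ∎

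## 4. The Morse index

For $c=(c_0,c')\in\mathbb R\times\mathbb R^N$, put
$$X=c_0(x-x_\varepsilon)+c',\qquad D_c=X\cdot\nabla+\tfrac{N-2}2\,c_0 .$$
Let $h_c$ be the harmonic function in $\Omega$ that equals $D_cu$ on $\partial\Omega$. Our test functions, which depend linearly on $c$, are
$$\psi_c=D_cu-h_c\in H^1_0(\Omega).$$
Put $A=\mathrm{Id}-T$, so that $(A\varphi,\varphi)=\int|\nabla\varphi|^2-\int\varphi K\varphi$.

**Proposition 7.** *We have $x_0\in\Omega$ and $\nabla R(x_0)=0$. For each fixed $c$,*
$$\|A\psi_c\|=o(m),\qquad \frac{2}{m^2}(A\psi_c,\psi_c)\to\mathcal Mc\cdot c,\qquad\text{where }\ \mathcal M=\begin{pmatrix}\gamma_*&0\\0&\nabla^2R(x_0)\end{pmatrix}.$$

*Proof.* We drop the subscript $c$.

**Step 1: exact identities.** Translation invariance and homogeneity of $J$ give
$$X\cdot\nabla Jg=J(X\cdot\nabla g)+(N-\mu)c_0\,Jg\qquad(g\in C^1_c).$$
Taking $g=u^p$ and using $F'(u)u=(2p-1)F(u)$, we obtain $F'(u)Du=X\cdot\nabla F(u)+\frac{N+2}2c_0F(u)$. Therefore
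$$-\Delta Du=X\cdot\nabla f+\tfrac{N+2}2c_0f=KDu+2c_0\varepsilon u. \tag{10}$$
Since $f=0$ on $\partial\Omega$, integrating the middle expression by parts gives
$$\int\varphi\,(-\Delta Du)=-\int f\,D\varphi\qquad\text{for every }\varphi\in H^1(\Omega). \tag{11}$$
Note that $\varphi$ need not vanish on the boundary.

We have $\int uDu=-c_0\|u\|_2^2$. Take $\varphi=u$ in (11), and use (10) and the symmetry of $K$. This gives $(2p-1)\int F(u)Du=-\int F(u)Du$, so this integral vanishes. Hence $\int fDu=-c_0\varepsilon\|u\|_2^2$.

By (11) again, $\int f\psi=(u,\psi)=-\int fDu$. Since $h=Du-\psi$, we obtain Pohozaev's identity in the form
$$\int fh=-2c_0\varepsilon\|u\|_2^2. \tag{12}$$

**Step 2: $x_0$ is interior.** Let $\nu$ be the outer normal. For $c_0=0$, Green's formula turns (12) into $\int_{\partial\Omega}(\partial_\nu u)^2\,c'\cdot\nu=0$.

Suppose $x_0\in\partial\Omega$, and take $c'=\nu(x_0)$. Then $c'\cdot\nu\ge\frac12$ near $x_0$. On the rest of $\partial\Omega$, Lemma 5 gives $\partial_\nu u=o(m)$. It follows that $\int_{\partial\Omega}(\partial_\nu u)^2=o(m^2)$. This contradicts $-\int_{\partial\Omega}\partial_\nu u=\int f=m+o(m)$.

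**Step 3: the limit of $h$.** Let $D^x$ and $D^z$ denote $D$, with $x_\varepsilon$ replaced by $x_0$, acting in the variables $x$ and $z$ respectively. By homogeneity, $(D^x+D^z)\Phi(x-z)=0$. So
$$h^0(x):=-\big[(D^x+D^z)H\big](x,x_0)=\big[(D^x+D^z)G\big](x,x_0).$$
The first expression shows that $h^0$ is harmonic in $\Omega$. The second shows that $h^0=D^xG(\cdot,x_0)$ on $\partial\Omega$, since $G(x,\cdot)=0$ for $x\in\partial\Omega$. Lemma 5 and the maximum principle give $h/m\to h^0$ uniformly on $\overline\Omega$, hence also in $C^1_{\rm loc}(\Omega)$. In particular,
$$\psi/m\to-D^zG(\cdot,x_0)\quad\text{locally uniformly in }\Omega'. \tag{13}$$

Let $L=(c_0(x-x_0)+c')\cdot\nabla+(N-2)c_0$. For a smooth symmetric function $\Theta(x,z)$, the chain rule gives
$$2D^x\Theta=(D^x+D^z)\Theta=L[\Theta(x,x)]\qquad\text{on the diagonal }z=x.$$
Apply this to $\Theta=H$ and then to $\Theta=(D^x+D^z)H$. We get
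$$h^0(x_0)=-LR(x_0),\qquad D^xh^0(x_0)=-\tfrac12L^2R(x_0). \tag{14}$$
Dividing (12) by $m^2$ now gives $2c_0\varepsilon\|u\|_2^2/m^2\to LR(x_0)$ for every $c$. That is,
$$\nabla R(x_0)=0,\qquad \frac{2\varepsilon\|u\|_2^2}{m^2}\to(N-2)R(x_0). \tag{15}$$

**Step 4: the residual.** By (10),
$$\rho:=(-\Delta-K)\psi=Kh+2c_0\varepsilon u .$$
Since $K$ preserves positivity, $|Kh|\le\|h\|_\infty K1\le Cm\,K1$. By (15), $\varepsilon\|u\|_2=O(\sqrt\varepsilon\,m)$. So (9) gives $\|\rho\|_r=o(m)$, and Sobolev's inequality gives $\|A\psi\|=o(m)$.

**Step 5: the quadratic form.** The bounds of Step 4 show that $\int\rho h$ and $\varepsilon\int uh$ are $o(m^2)$. Use the symmetry of $K$, and then (10) and (11) with $\varphi=h$:
$$\begin{aligned}(A\psi,\psi)=\int\rho\,(Du-h)&=\int h\,KDu-2c_0^2\varepsilon\|u\|_2^2+o(m^2)\\&=-\int f\,Dh-2c_0^2\varepsilon\|u\|_2^2+o(m^2).\end{aligned}$$

Fix a ball $B\Subset\Omega$ centred at $x_0$. Lemma 5 and Step 3 give $m^{-2}\int_BfDh\to D^xh^0(x_0)$. Outside $B$, Lemma 5 gives
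$$f=(V+\varepsilon)u=o(m)\operatorname{dist}(x,\partial\Omega),$$
while the gradient estimate for harmonic functions gives $|Dh|\le Cm/\operatorname{dist}(x,\partial\Omega)$. So $\Omega\setminus B$ contributes $o(m^2)$.

By (14) and (15),
$$\frac2{m^2}(A\psi,\psi)\to L^2R(x_0)-2(N-2)R(x_0)\,c_0^2 .$$
Since $\nabla R(x_0)=0$, we have $L^2R(x_0)=\nabla^2R(x_0)c'\cdot c'+(N-2)^2R(x_0)c_0^2$. The limit is therefore $\mathcal Mc\cdot c$. ∎

**Proof of Theorem 1.** Let $E=\operatorname{span}(v_2,\dots,v_{N+2})$, and let $\phi_c$ be the orthogonal projection of $\psi_c$ onto $E$. The operator $A$ preserves $E$ and $E^\perp$. By Lemma 6, its eigenvalues on $E^\perp$ stay away from $0$. Proposition 7 and linearity in $c$ thus give
$$\|\psi_c-\phi_c\|\le C\|A\psi_c\|=o(m)|c|. \tag{16}$$
Also $(A\phi_c,\phi_d)=(A\psi_c,\psi_d)-(A\psi_c,\psi_d-\phi_d)$. Polarizing Proposition 7, we conclude that
$$\frac2{m^2}(A\phi_c,\phi_d)=\mathcal Mc\cdot d+o(1)|c||d|\qquad\text{uniformly in }c,d\in\mathbb R^{N+1}. \tag{17}$$

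Now assume that $\nabla^2R(x_0)$ is invertible. Since $\gamma_*>0$, the matrix $\mathcal M$ is invertible and has $k$ negative eigenvalues. For small $\varepsilon$, the form on the left of (17) is therefore nondegenerate and has index $k$. In particular, $c\mapsto\phi_c$ is injective, hence an isomorphism onto $E$.

By Sylvester's law of inertia, exactly $k$ of the eigenvalues $1-1/\lambda_i$ of $A|_E$ are negative, and none is zero. Since $\lambda_1<1<\lambda_{N+3}$, the theorem follows. ∎

## 5. The eigenpairs: proof of Theorem 2

Estimates (16) and (17) did not use the invertibility of $\nabla^2R(x_0)$. We combine them with the Gram matrix of the functions $\phi_c$.

**Step 1: the Gram matrix.** For $b=(b_0,b')\in\mathbb R^{N+1}$, put
$$\hat D_b=(b_0y+b')\cdot\nabla+\tfrac{N-2}2b_0,\qquad Z_b=\hat D_bU=\tfrac{N-2}2\,U\,(b\cdot\omega).$$
Since $-\Delta Z_b=N(N+2)\langle y\rangle^{-4}Z_b$, the quantity $\|Z_b\|^2$ is a constant multiple of $\int_{\mathbb S^N}(b\cdot\omega)^2$, and hence of $|b|^2$. Averaging over $Z_b=\partial_jU$ identifies the constant: $\|Z_b\|^2=k_N|b|^2$.

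Rescaling turns $D_c$ into $\hat D_{\hat c}$, where $\hat c=(c_0,c'/\delta)$. Use (11) and the same identity for $U$. For $\varphi\in H^1_0(\tilde\Omega)$ we get
$$(\tilde\psi_c-Z_{\hat c},\varphi)=-\int\big(F(\tilde u)-F(U)+\varepsilon\delta^2\tilde u\big)\hat D_{\hat c}\varphi .$$
Hardy's inequality gives $\|\langle y\rangle^{-1}\hat D_{\hat c}\varphi\|_2\le C|\hat c|\|\varphi\|$, and $\delta\langle y\rangle\le C$ on $\tilde\Omega$. By (7) and dominated convergence,
$$\|\tilde\psi_c-\Pi Z_{\hat c}\|\le C|\hat c|\Big(\big\|\langle y\rangle(F(\tilde u)-F(U))\big\|_2+\varepsilon\delta\|U\|_2\Big)=o(|\hat c|).$$
Together with (16) and $\Pi\to\mathrm{Id}$, this yields
$$\|\tilde\phi_c-Z_{\hat c}\|=o(|\hat c|)\qquad\text{uniformly in }c. \tag{18}$$
In particular, $c\mapsto\phi_c$ is an isomorphism onto $E$ for small $\varepsilon$.

**Step 2: the eigenvalues.** For each $i\in\{2,\dots,N+2\}$, write $v_i$ as a positive multiple of $\phi_c$, where $c=c(i,\varepsilon)$ and $|c|=1$. Pass to a subsequence along which $\hat c/|\hat c|\to b=b(i)$ for every $i$. By (18),
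$$\tilde\phi_c/|\hat c|\to Z_b\quad\text{in }\dot H^1. \tag{19}$$
Since the $v_i$ are orthogonal, the vectors $b(i)$ form an orthonormal basis of $\mathbb R^{N+1}$.

Define $t$ by
$$1-\frac1{\lambda_i}=\frac{m^2}{2k_N}\,t=\Lambda\delta^{N-2}t .$$
Insert (17) and (18) into $(A\phi_c,\phi_d)=(1-1/\lambda_i)(\phi_c,\phi_d)$, and let $d$ run through the coordinate vectors. This gives
$$\gamma_*c_0+o(1)=t|\hat c|\,\big(b_0+o(1)\big), \tag{20}$$
$$\nabla^2R(x_0)c'+o(1)=\delta^{-1}t|\hat c|\,\big(b'+o(1)\big). \tag{21}$$
There are two cases.

- *Translation case: $b'\ne0$.* Equation (21) gives $t|\hat c|=O(\delta)$, and then (20) gives $c_0\to0$. Hence $\delta|\hat c|\to1$ and $c\to b=(0,b')$. By (21), $t/\delta^2$ converges to a number $\gamma$ with $\nabla^2R(x_0)b'=\gamma b'$.
- *Dilation case: $b'=0$.* Here $c'/\delta=o(|c_0|)$. Hence $|\hat c|\to1$ and $c\to b=(\pm1,0)$. By (20), $t\to\gamma_*$.

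Because the $b(i)$ form an orthonormal basis, exactly one index is in the dilation case. It is $i=N+2$, since $\gamma_*>0$ while $t\to0$ in the translation case. The remaining vectors $b'(i)$ form an orthonormal eigenbasis of $\nabla^2R(x_0)$, and the ordering of the $\lambda_i$ forces $\gamma=\gamma_{i-1}$.

These eigenvalue limits do not depend on the subsequence, so they hold along the whole sequence. Together with Lemma 6, this proves every assertion about eigenvalues, including simplicity.

**Step 3: the eigenfunctions for $2\le i\le N+2$.** By (8), the functions $\tilde\phi_c/|\hat c|$ are bounded by $CU$ and have bounded Laplacians in $\tilde\Omega$. So (19) also holds in $C^1_{\rm loc}$ and uniformly on $\mathbb R^N$. In particular,
$$\|\phi_c\|_\infty=\delta^{-(N-2)/2}\,|\hat c|\,\big(\|Z_b\|_\infty+o(1)\big).$$

By (13), (16) and $c\to b$, we have $\phi_c/m\to-D_b^zG(\cdot,x_0)$ in $L^2_{\rm loc}(\Omega')$. Since $\|\phi_c\|\le C/\delta$, estimate (8) gives
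$$\big|(-\Delta-\lambda_i\varepsilon)(\phi_c/m)\big|=\lambda_i\,|F'(u)\phi_c|/m\le C\delta\,|x-x_\varepsilon|^{-N-2}.$$
Local elliptic estimates up to $\partial\Omega$ upgrade the convergence to $C^1_{\rm loc}(\Omega')$. As $v_i=\phi_c/\|\phi_c\|_\infty$, we obtain
$$v_i(x_\varepsilon+\delta y)\to\frac{Z_b(y)}{\|Z_b\|_\infty},\qquad \frac{|\hat c|\,v_i}{\delta^{N-2}}\to-\frac{(N-2)\sigma_N}{\|Z_b\|_\infty}\,D^z_bG(\cdot,x_0).$$
In the translation case this is (b), with $a_i=-(N-2)b'/\|Z_b\|_\infty$. In the dilation case, choose the sign of $v_{N+2}$ so that $b_0=1$. Then $\|Z_b\|_\infty=\frac{N-2}2$, and we get (c).

**Step 4: the first eigenfunction.** Let $w=\|U\|v_1/\|v_1\|$. By Lemma 6, $\tilde w\to U$ in $\dot H^1$. As in Step 3, (8) upgrades this to convergence in $C^1_{\rm loc}$ and uniform convergence.

Moreover, $\lambda_1F'(\tilde u)\tilde w\to F(U)$ in $L^r$. The first two paragraphs of the proof of Lemma 5 therefore apply to $w$, with (8) in place of (7). They give $w/m\to G(\cdot,x_0)$ in $C^1_{\rm loc}(\Omega')$. Dividing by $\|w\|_\infty=\delta^{-(N-2)/2}(1+o(1))$ proves (a). ∎

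## References

1. A. Bahri, Y. Y. Li, O. Rey, *On a variational problem with lack of compactness: the topological effect of the critical points at infinity*, Calc. Var. PDE 3 (1995), 67–93.
2. H. Brezis, T. Kato, *Remarks on the Schrödinger operator with singular complex potentials*, J. Math. Pures Appl. 58 (1979), 137–151.
3. A. Cannone, S. Cingolani, M. Yang, S. Zhao, *Qualitative properties of single blow-up solutions for nonlinear Hartree equation with slightly subcritical exponent*, arXiv:2511.21372.
4. W. Choi, S. Kim, K.-A. Lee, *Qualitative properties of multi-bubble solutions for nonlinear elliptic equations involving critical exponents*, arXiv:1408.2384.
5. S. Cingolani, M. Yang, S. Zhao, *Fine spectral analysis of concentrating solutions to Brezis–Nirenberg problem in dimension 4*, arXiv:2611.22775.
6. J. Dávila, M. del Pino, Y. Sire, *Non degeneracy of the bubble in the critical case for non local equations*, arXiv:1302.0276.
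7. R. L. Frank, E. H. Lieb, *A new, rearrangement-free proof of the sharp Hardy–Littlewood–Sobolev inequality*, Oper. Theory Adv. Appl. 219 (2012), 55–67.
8. M. Grossi, F. Pacella, *On an eigenvalue problem related to the critical exponent*, Math. Z. 250 (2005), 225–256.
9. Z.-C. Han, *Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent*, Ann. Inst. H. Poincaré Anal. Non Linéaire 8 (1991), 159–174.
10. T. Kato, *On the upper and lower bounds of eigenvalues*, J. Phys. Soc. Japan 4 (1949), 334–339.
11. X. Li, C. Liu, X. Tang, G. Xu, *Nondegeneracy of positive bubble solutions for generalized energy-critical Hartree equations*, arXiv:2304.04139.
12. E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983), 349–374.
13. P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The limit case, Part 1*, Rev. Mat. Iberoamericana 1 (1985), 145–201.
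14. K. Pan, S. Wen, J. Yang, *Qualitative analysis to an eigenvalue problem of the Hartree type Brézis–Nirenberg problem*, arXiv:2402.12934.
15. O. Rey, *The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent*, J. Funct. Anal. 89 (1990), 1–52.
16. F. Takahashi, *An eigenvalue problem related to blowing-up solutions for a semilinear elliptic equation with the critical Sobolev exponent*, Discrete Contin. Dyn. Syst. Ser. S 4 (2011), 907–922.
17. G. Talenti, *Best constant in Sobolev inequality*, Ann. Mat. Pura Appl. 110 (1976), 353–372.
18. M. Yang, S. Zhao, *Blow-up behavior of solutions to critical Hartree equations on bounded domain*, J. Geom. Anal. 33 (2023), article 191.
19. M. Yang, S. Zhao, *Spectral analysis of multi-bubble solutions to the Brezis–Nirenberg problem*, arXiv:2610.27752.
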